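\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\w}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The Quadratic Gaussian Rate-Distortion Function for Causal Coding with One or Several Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the causal rate-distortion function of any Gaussian vector, and of any stationary Gaussian process with finite entropy rate, under the MSE criterion and with any fixed look-ahead.
It is given by ordinary reverse water-filling on a modified source: the original one plus a linear function of its own future innovations.
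One orthogonality condition determines this function.
The same argument yields the exact minimum rate for causal coding of many parallel stationary sources with $L$ symmetric descriptions, under distortion constraints for any $k$ descriptions and for all $L$.
This is the causal counterpart of Ozarow's theorem, for arbitrary spectra.
We also find exactly when a look-ahead of $\Delta$ samples suffices to reach Shannon's function.
If a smooth spectrum crosses the water level transversally, the rate loss has order $\Delta^{-3}$.
\end{abstract}

\section{Introduction}
In feedback control and in real-time audio and video, a sample must be reconstructed before the later samples are available.
Coders with this property are called \emph{causal}.
Shannon's rate-distortion function $R(D)$ is too optimistic for them, because the reverse water-filling test channel of a Gaussian source with memory uses non-causal filters.
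The proper benchmark is the causal rate-distortion function $R_c(D)$ of Gorbunov and Pinsker~\cite{GP}.
It is the least rate at which many parallel copies of the source can be coded causally, cf.~\cite{VB,TSM,MI}.

Derpich, {\O}stergaard and Goodwin~\cite{DOG} found water-filling-like equations for $R^\perp(D)$, the rate-distortion function with error uncorrelated with the source.
Their test channel is causal~\cite{DOQ}, so $R\le R_c\le R^\perp$.
Thus both bounds have parametric solutions for every spectrum.
As far as we know, $R_c$ itself has had none.
It is known explicitly for scalar first-order Gauss--Markov sources~\cite{TSM,DO}.
For other spectra, the best stationary test channel can be computed by convex optimization over filters~\cite{DO}, and state-space sources lead to a semidefinite program~\cite{TKPM}.
A water-filling rule was proposed for vector sources in~\cite{TSM}, but it fails in general~\cite{STT}.

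Less is known when the coder produces several descriptions, some of which may not reach the receiver.
Without causality, the Gaussian two-description problem was solved by Ozarow~\cite{Oz}.
His result was extended to stationary sources in~\cite{CTD} and to two levels of receivers in~\cite{WV}.
With causality, each receiver predicts the source from a different past, and every coding decision affects all of these predictors.
The closest work, \cite{FO}, treats two descriptions of a first-order Gauss--Markov source and proves Gaussian optimality under structural restrictions on the code.
To our knowledge, the unrestricted problem was open even in that case.

In this paper we solve the single-description problem and the symmetric two-level problem.
Both solutions start from one observation.
The error of a causal coder is uncorrelated with the future innovations of the source.
If we add a linear function of these innovations to the source and keep the same reconstruction, the MSE therefore grows by a known constant.
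Any non-causal converse for the modified source then becomes a causal converse for the original one.
We prove that the best converse of this kind is tight.

Section~\ref{sec:single} derives the water-filling equations for $R_c(D)$.
Section~\ref{sec:md} treats multiple descriptions.
Its converse holds for all causal codes, whether or not they are linear or stationary, and it is met by uncorrelated-distortion coders followed by causal Wiener filters.
Section~\ref{sec:comp} uses the solution to compare $R_c(D)$ with $R(D)$.

Replacing non-anticipativity by a zero-mean penalty is a standard device in stochastic optimization~\cite{RW,BSS}.
For one description, the variational problem we obtain can be viewed as a convex dual of the filter design problem in~\cite{DO}.
For several descriptions we also use Ozarow's auxiliary variable in the form given in~\cite{WV}, successive dithered quantization~\cite{CTBH,OZ} and binning~\cite{PPR}.

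\paragraph*{Notation}
Logarithms are natural, and $x_+=\max(x,0)$.
We write $X_1^t=(X_1,\dots,X_t)$.
For matrices, $\|\cdot\|$ is the Frobenius norm.
For functions on $[-\pi,\pi]$ we put $\av{f}=\frac1{2\pi}\int f(\w)\,d\w$ and $\|f\|^2=\av{|f|^2}$.
A \emph{filter} is a function $G=\sum_j g_jz^j$ of $z=e^{-i\w}$ with real, square-summable coefficients.
It acts on white noise by $(G\xi)_t=\sum_jg_j\xi_{t-j}$.
For $\theta>0$ and $s\ge0$, let
\[
\psi_\theta(s)=\begin{cases}0,&s\le\theta,\\ s-\theta-\theta\log(s/\theta),&s>\theta,\end{cases}
\qquad\text{so that}\qquad \psi_\theta'(s)=(1-\theta/s)_+ .
\]

\section{Rate-Distortion Function with Causal Reconstruction}\label{sec:single}
We first treat random vectors, for which the argument is shortest, and then stationary processes.

\begin{defn}
Let $X\in\mathbb R^N$ be a random vector, and let $\tau$ be a non-decreasing map with $t\le\tau(t)\le N$.
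A reconstruction $Y$ is \emph{causal} if $Y_1^t\leftrightarrow X_1^{\tau(t)}\leftrightarrow X$ is a Markov chain for every $t$.
We define $R_c(D)$ as the infimum of $\frac1NI(X;Y)$ over causal $Y$ with $\frac1N\E\|X-Y\|^2\le D$.
\end{defn}

The usual case is $\tau(t)=t$.
Other choices describe look-ahead and vector-valued samples.

\subsection{$R_c(D)$ for Gaussian Random Vector Sources}
Let $X=H\xi$, where $\xi\sim\mathcal N(0,I)$ and $H$ is lower triangular and invertible.
Let $\U$ be the space of matrices $U$ with $U_{tj}=0$ for all $j\le\tau(t)$.
Thus $(U\xi)_t$ involves only innovations that $Y_t$ may not use.
Write $R_\Phi$ for Shannon's rate-distortion function of the source $\Phi\xi$.

\begin{lem}\label{lem:shift}
If $Y$ is causal and $U\in\U$, then
\begin{equation}\label{eq:shift}
\E\|(H+U)\xi-Y\|^2=\E\|X-Y\|^2+\|U\|^2 .
\end{equation}
Consequently, $R_c(D)\ge R_{H+U}(D+\|U\|^2/N)$.
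\end{lem}
\begin{proof}
The pair $(X_t,Y_t)$ is independent of $(\xi_j)_{j>\tau(t)}$, so $\E[(X_t-Y_t)(U\xi)_t]=0$.
This gives~\eqref{eq:shift}.
Since $(H+U)\xi$ is a function of $X$, we also have $I(X;Y)\ge I((H+U)\xi;Y)$.
\end{proof}

\begin{thm}\label{thm:vec}
Let $0<D<\|H\|^2/N$.
\begin{itemize}
\item[(i)] $R_c(D)=\max_{U\in\U}R_{H+U}(D+\|U\|^2/N)$.
\item[(ii)] For every $\theta>0$ there is $U\in\U$ such that, with $\Phi=H+U$, the matrix $F=\psi_\theta'(\Phi\Phi^T)\Phi$ is orthogonal to $\U$.
If $\lambda_1,\dots,\lambda_N$ are the eigenvalues of $\Phi\Phi^T$, then
\begin{equation}\label{eq:vec}
R_c(D_\theta)=\frac1{2N}\sum_{j}\Big(\log\frac{\lambda_j}{\theta}\Big)_+,\qquad
D_\theta=\frac1N\sum_j\min(\lambda_j,\theta)-\frac{\|U\|^2}N .
\end{equation}
Moreover, $D=D_\theta$ for some $\theta$.
\item[(iii)] For this $\theta$, the optimal reconstruction is $Y=F\xi+Z$, where $Z\sim\mathcal N(0,\theta\psi'_\theta(\Phi\Phi^T))$ is independent of $\xi$.
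Its joint law with $X$ is unique.
\end{itemize}
\end{thm}
\begin{proof}
The function $\Phi\mapsto\tr\psi_\theta(\Phi\Phi^T)$ is continuously differentiable, has gradient $2F$, and tends to infinity with $\|\Phi\|$.
It therefore has a minimizer on $H+\U$, and there $F\perp\U$.

Take any $U$ with $F\perp\U$.
The vector $Y$ in (iii) is the output of the reverse water-filling test channel for the source $\Phi\xi$ at level $\theta$.
Since $F_{tj}=0$ for $j>\tau(t)$, it is causal.
Also $I(X;Y)=I(\Phi\xi;Y)$, and by~\eqref{eq:shift} its distortion with respect to $X$ is $D_\theta$.
Hence $Y$ attains the bound of Lemma~\ref{lem:shift}.
This proves~\eqref{eq:vec}, and (i) for $D=D_\theta$.

For every causal $Y'$,
\[
2\theta I(X;Y')+\E\|X-Y'\|^2\ge 2\theta I(\Phi\xi;Y')+\E\|\Phi\xi-Y'\|^2-\|U\|^2 .
\]
The right side is minimized only by the water-filling channel, and equality requires $I(\xi;Y'\mid\Phi\xi)=0$.
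So $Y$ is the unique causal minimizer of the left side, in law.
This proves (iii) and shows that $D_\theta$ does not depend on the choice of $U$.

The minimizers of $\tr\psi_\theta(\Phi\Phi^T)$ are locally bounded in $\theta$, and their limits are again minimizers.
Hence $D_\theta$ is continuous.
Finally, $D_\theta\le\theta$, while for large $\theta$ we may take $U=0$ and get $D_\theta=\|H\|^2/N$.
Thus $D_\theta$ takes the value $D$.
\end{proof}

\subsection{$R_c(D)$ for Gaussian Stationary Random Processes}
From now on, $X=(X_t)_{t\in\mathbb Z}$ is a zero-mean stationary Gaussian process with variance $\sigma^2$ and spectrum $S$, and $\log S$ is integrable.
Then $X=H\xi$, where $H$ is the causal minimum-phase (outer) filter with $|H|^2=S$, and $\xi$ is the sequence of normalized innovations.
Fix a look-ahead $\Delta\ge0$.
Now $\U$ denotes the space of filters $\sum_{j<-\Delta}u_jz^j$.

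\begin{defn}
A reconstruction $(Y_t)_{t\ge1}$ is \emph{causal} if $Y_1^t\leftrightarrow(X_j)_{j\le t+\Delta}\leftrightarrow X$ is a Markov chain for every $t$.
We define $R_c(D)$ as the infimum of $\limsup_N\frac1NI(X;Y_1^N)$ over causal $Y$ with $\limsup_N\frac1N\E\|X_1^N-Y_1^N\|^2\le D$.
\end{defn}

For an even function $p$ with values in $[0,1]$, define
\begin{equation}\label{eq:d}
d(p)=\sup_{U\in\U}\Big\{\av{|H+U|^2p}-\|U\|^2\Big\}
=\sigma^2-\inf_{U\in\U}\av{|H+U|^2(1-p)} .
\end{equation}
The two expressions agree because $H\perp\U$.
The functional $d$ is convex and non-decreasing.
It is also lower semicontinuous for weak$^*$ convergence in $L^\infty$, under which the set of all such $p$ is sequentially compact.
We call this convergence \emph{weak}.
The integral of a non-negative, convex, lower semicontinuous function of $p$ is weakly lower semicontinuous as well.

We next attach a function $p$ to an arbitrary decoder.
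Consider $n$ independent copies of $X$, and let $M$ be all the data that the decoder has at time $N$.
Let $P$ be the covariance matrix of $\xi_1^N-\E[\xi_1^N\mid M]$, averaged over the copies.
Let $e_1,\dots,e_N$ be the orthonormal basis of $\mathbb R^N$ given by
\[
e_j(t)=\sqrt{\tfrac{2}{N+1}}\,\sin\tfrac{\pi jt}{N+1}.
\]
The \emph{error spectrum} of $M$ is the step function
\[
p^{(N)}(\w)=e_j^TPe_j\in[0,1],\qquad (j-1)\pi/N<|\w|\le j\pi/N .
\]
It measures what the decoder knows in hindsight.
The next lemma shows that it also limits what the decoder can know on time.

\begin{lem}\label{lem:key}
Consider a sequence of decoders with $N\to\infty$ and arbitrary $n=n(N)$.
Suppose that each output $Y_t$ is a function of $M$, and that $(X_t,Y_t)$ is independent of $(\xi_j)_{j>t+\Delta}$.
If the upper limit of the MSE per sample is at most $D$, and $p^{(N)}\to p$ weakly, then $d(p)\le D$.
\end{lem}
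\begin{proof}
Fix $U\in\U$ and put $\Phi=H+U$.
As in Lemma~\ref{lem:shift}, the MSE of $Y$ as an estimate of $\Phi\xi$ is at most $D+\|U\|^2+o(1)$.
Let $G$ be a filter with finitely many coefficients, and let $\epsilon_N^2$ be the minimum MSE in estimating $(G\xi)_t$ from $M$, averaged over the copies and over $t\le N$.
By the triangle inequality,
\begin{equation}\label{eq:tri}
\limsup_N\epsilon_N\le(D+\|U\|^2)^{1/2}+\|\Phi-G\| .
\end{equation}

Let $T(f)$ be the $N\times N$ Toeplitz matrix with symbol $f$.
Since $|P_{ij}|\le1$, we have $N\epsilon_N^2=\tr(T(|G|^2)P)+O(1)$.
Write $|G|^2=g(\cos\w)$ with $g$ a polynomial.
The matrices $T(|G|^2)$ and $g(T(\cos\w))$ differ in $O(1)$ bounded entries.
The tridiagonal matrix $T(\cos\w)$ has eigenvectors $e_j$ and eigenvalues $\cos\frac{\pi j}{N+1}$.
Therefore
\[
\epsilon_N^2=\av{|G|^2p^{(N)}}+o(1)\longrightarrow\av{|G|^2p}.
\]
Letting $G\to\Phi$ in~\eqref{eq:tri} gives $\av{|\Phi|^2p}\le D+\|U\|^2$.
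Now take the supremum over $U$.
\end{proof}

\begin{thm}\label{thm:proc}
Let $0<D<\sigma^2$.
\begin{itemize}
\item[(i)] There is exactly one pair $\theta>0$, $U\in\U$ such that $\Phi=H+U$ satisfies
\begin{equation}\label{eq:cond}
|\Phi|^2>\theta\ \text{ a.e.},\qquad F:=\Phi-\theta/\overline\Phi\ \perp\ \U,
\end{equation}
and
\begin{equation}\label{eq:D}
D=\theta-\|U\|^2 .
\end{equation}
\item[(ii)] For this pair,
\begin{equation}\label{eq:R}
R_c(D)=\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{|\Phi|^2}{\theta}\,d\w .
\end{equation}
This rate is attained by $Y=F\xi+Z$, where $Z$ is a stationary Gaussian process, independent of $X$, with spectrum $\theta(1-\theta/|\Phi|^2)$.
\item[(iii)] The filter $U$ minimizes the convex functional $J_\theta(U)=\av{\psi_\theta(|H+U|^2)}$ on $\U$, and
\begin{equation}\label{eq:var}
R_c(D)=\min_{d(p)\le D}\av{\tfrac12\log\tfrac1p}
=\max_{\vartheta>0}\frac{\sigma^2-D-\min_{\U}J_\vartheta}{2\vartheta}.
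\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
Let $\rho(D)$ be the minimum over $p$ in~\eqref{eq:var}.
It is finite, since the constant $p=D/\sigma^2$ is feasible.
It is attained by compactness, and the minimizer $p^\star$ is unique by strict convexity.

\emph{Converse:}
Let $Y$ be causal with distortion at most $D$, and take $M=Y_1^N$.
The variables $e_j^T\xi_1^N$ are independent standard Gaussians, so $\frac1NI(X;M)\ge\av{\frac12\log(1/p^{(N)})}$.
Passing to a weakly convergent subsequence and applying Lemma~\ref{lem:key} gives $R_c(D)\ge\rho(D)$.

\emph{The Lagrangian problem:}
Fix $\theta>0$.
The map $x\mapsto\psi_\theta(|x|^2)$ on $\mathbb C$ is convex, and its gradient $2(1-\theta/|x|^2)_+x$ is $4$-Lipschitz.
Thus $J_\theta$ is convex, differentiable and coercive on the Hilbert space $\U$.
It has a minimizer, and $U$ is a minimizer if and only if
\begin{equation}\label{eq:orth}
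(1-p_\theta)\Phi\perp\U,\qquad\text{where }\ \Phi=H+U,\quad p_\theta=\min(1,\theta/|\Phi|^2).
\end{equation}
Condition~\eqref{eq:orth} also says that $U$ attains the infimum in~\eqref{eq:d} for $p=p_\theta$.
Hence
\begin{equation}\label{eq:dp}
d(p_\theta)=\av{|\Phi|^2p_\theta}-\|U\|^2 .
\end{equation}
For every $p$, we obtain from~\eqref{eq:d} and pointwise minimization that
\begin{equation}\label{eq:lag}
\theta\av{\log\tfrac1p}+d(p)\ge\av{\theta\log\tfrac1p+|\Phi|^2p}-\|U\|^2\ge\sigma^2-J_\theta(U).
\end{equation}
Equality holds throughout for $p=p_\theta$, and for no other $p$.

\emph{Existence:}
The function $\rho$ is convex, is positive on $(0,\sigma^2)$, and vanishes at $\sigma^2$.
So it has a negative subgradient at $D$, say $-1/(2\theta)$.
Then $p^\star$ minimizes the left side of~\eqref{eq:lag}, and $d(p^\star)=D$.
Thus $p^\star=p_\theta$.
Together with~\eqref{eq:lag}, this proves the second equality in~\eqref{eq:var}.

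Since $\rho(D)>0$, the filter $F=(1-p_\theta)\Phi$ is not zero.
By~\eqref{eq:orth}, $z^\Delta F$ is causal, so $\log|F|$ is integrable by Lemma~\ref{lem:szego} in the Appendix.
In particular, $F\neq0$ a.e.
This forces $|\Phi|^2>\theta$ and $p_\theta=\theta/|\Phi|^2$ a.e.
Now~\eqref{eq:orth} and~\eqref{eq:dp} become~\eqref{eq:cond} and~\eqref{eq:D}, and $\rho(D)$ is the right side of~\eqref{eq:R}.

\emph{Uniqueness:}
Any pair satisfying~\eqref{eq:cond} and~\eqref{eq:D} satisfies~\eqref{eq:orth} with $d(p_\theta)=D$.
So $p_\theta=p^\star$, by~\eqref{eq:lag}.
Since $p^\star<1$ a.e., only one $U$ can attain the infimum in~\eqref{eq:d}.
Then $\theta=p^\star|\Phi|^2$ is determined as well.

\emph{Achievability:}
The process $Y$ in (ii) is causal, because $F\perp\U$.
Write $p=p_\theta$.
The spectra of $Y$ and $Z$ are $\theta(1-p)/p$ and $\theta(1-p)$, and both have integrable logarithms.
By Lemma~\ref{lem:szego}, the information rate is $\av{\frac12\log(1/p)}=\rho(D)$.
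The decomposition $p\Phi=(H-F)+U$ is orthogonal, so $\|H-F\|^2=\theta\av p-\|U\|^2$.
Adding the variance $\theta\av{1-p}$ of $Z$ gives the distortion $\theta-\|U\|^2=D$.
\end{proof}

\begin{rem}
Equations~\eqref{eq:D} and~\eqref{eq:R}, with $F=\Phi-\theta/\overline\Phi$, describe all three rate-distortion functions.
Requiring $U=0$ gives $R(D)$ when $S>\theta$.
Requiring $F=H$, with $U$ unrestricted, gives $|\Phi|=\frac12(\sqrt S+\sqrt{S+4\theta})$, which is the solution for $R^\perp(D)$ in~\cite{DOG} with $\alpha=4\theta$.
For $R_c(D)$, the first requirement is imposed on the coefficients with $j\ge-\Delta$, and the second on the remaining ones.
\end{rem}

\paragraph*{Examples:}
Let $\Delta=0$.
For $H=1/(1-az)$, conditions~\eqref{eq:cond} and~\eqref{eq:D} hold with $U=-aDz^{-1}$ and $\theta=D+a^2D^2$.
This recovers the known formula $R_c(D)=\frac12\log(a^2+1/D)$.

For the moving average $H=1+cz$, $0<c<1$, take any $x\in(0,c)$ for which $y=1/c+x-1/x$ is positive, and put
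\[
\Phi=\frac cx\,\frac{(1+yz^{-1})(1+xz)}{1+xz^{-1}},\qquad
\theta=\frac{c^2}{x^2}(1-xy)\Big(1-\frac yx\Big).
\]
The causal part of $\Phi$ is $H$.
Moreover, $|\Phi|^2-\theta=c^2yx^{-3}|1+xz|^2$ is positive, and $F=cyx^{-2}(1+xz)^2/(1+yz)$ is causal.
Since $D=\sigma^2-\av{|\Phi|^2-\theta}$, we obtain
\[
R_c(D)=-\tfrac12\log\big[(1-xy)(1-y/x)\big],\qquad D=1+c^2-c^2y(1+x^2)/x^3 .
\]

\section{Causal Coding with Multiple Descriptions}\label{sec:md}
We now turn to the operational problem.
Fix integers $1\le k<L$.

\begin{defn}
A \emph{causal code} acts on $n$ independent copies of $X$ during $N$ steps.
The encoder and the decoders may share a random variable $Q$ that is independent of the source.
At step $t$, the encoder has seen all copies up to time $t+\Delta$, and it appends one codeword to each of $L$ descriptions.
This codeword is taken from a prefix code that may depend on $Q$ and on the earlier codewords of the same description.
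For each set $\A$ of $k$ or $L$ descriptions, a decoder then reconstructs the $n$ copies of $X_t$ from $Q$ and the codewords sent so far in $\A$.

The rate of the code is the largest expected length of a description, in nats, divided by $nN$.
Consider sequences of codes, with $N\to\infty$ and $n$ arbitrary, whose MSE per sample has upper limit at most $D_1$ when $|\A|=k$ and at most $D_0$ when $|\A|=L$.
We define $R_c(D_1,D_0)$ as the infimum of the limiting rates of such sequences.
\end{defn}

For $p_1,p_0\in[0,1]$, let $r(p_1,p_0)=\sup_{0<s<1}b_s(p_1,p_0)$, where
\begin{equation}\label{eq:b}
b_s(p_1,p_0)=\frac1{2k}\log\frac1{s+(1-s)p_1}+\frac1{2L}\log\Big(1-s+\frac s{p_0}\Big).
\end{equation}
Each $b_s$ is convex and non-negative.
Hence $r$ is convex, non-negative and lower semicontinuous.

\begin{thm}\label{thm:md}
For all $D_1,D_0>0$,
\begin{equation}\label{eq:md}
R_c(D_1,D_0)=\min\Big\{\frac1{2\pi}\int_{-\pi}^\pi r\big(p_1(\w),p_0(\w)\big)\,d\w\ :\ d(p_1)\le D_1,\ d(p_0)\le D_0\Big\}.
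\end{equation}
\end{thm}

Replacing $d(p)$ by $\av{Sp}$, which is the term $U=0$ in~\eqref{eq:d}, gives the non-causal solution, cf.~\cite{CTD,WV}.
The whole effect of causality is therefore contained in $d$.
The proof uses the following lemma, which shows that Lemma~\ref{lem:key} is tight for uncorrelated distortion.

\begin{lem}\label{lem:wiener}
Let $V=X+Z$, where $Z$ is uncorrelated with $X$ and has spectrum $Sv$ with $v$ bounded.
As $t\to\infty$, the MSE of the best linear estimate of $X_t$ from $V_{1+\Delta},\dots,V_{t+\Delta}$ tends to $d(p)$, where $p=v/(1+v)$.
\end{lem}
\begin{proof}
Let $B$ be the outer filter with $|B|^2=1-p$.
Both $B$ and $1/B$ are bounded and causal, so $\overline B\,\U=\U$.
The infimum in~\eqref{eq:d} is therefore $\sum_{j\ge-\Delta}c_j^2$, where $\overline BH=\sum_jc_jz^j$.

The outer spectral factor of $V$ is $H/B$.
Hence the cross-spectrum of $X$ and the normalized innovations of $V$ is $S\overline B/\overline H=\overline BH$.
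So the projection of $X_t$ on $(V_j)_{j\le t+\Delta}$ also has variance $\sum_{j\ge-\Delta}c_j^2$, and its MSE is $d(p)$.
The MSE from a growing finite past decreases to this value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
The minimum in~\eqref{eq:md} is finite, because small constant functions are feasible.
It is attained by weak compactness and lower semicontinuity.

\emph{Converse:}
Take a code of rate $R$.
Let $M_\A$ denote the descriptions in $\A$, and let $M$ denote all of them.
Let $p_0^{(N)}$ be the error spectrum of $(M,Q)$.
Let $p_1^{(N)}$ be the average of the error spectra of $(M_\A,Q)$ over the sets with $|\A|=k$.

Let $\Xi$ collect the $nN$ independent standard Gaussians $e_j^T\xi_1^N$, one for each $j$ and each copy.
Choose $s_1,\dots,s_N\in(0,1)$.
Form $W$ by adding independent Gaussian noise to $\Xi$, with variance $w_j=s_j/(1-s_j)$ on the components of index $j$.
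The expected length of a description is at least its entropy given $Q$, so
\[
knNR\ge H(M_\A\mid Q)=I(W;M_\A,Q)+H(M_\A\mid W,Q).
\]
By Han's inequality~\cite[Sec.~17.6]{CT}, the average of the last term over $\A$ is at least $\frac kLH(M\mid W,Q)$.
Hence
\begin{equation}\label{eq:oz}
nNR\ge\frac1k\,\operatorname*{avg}_{|\A|=k}I(W;M_\A,Q)+\frac1L\,I(\Xi;M,Q\mid W).
\end{equation}

The components of $W$ are independent, and those of $\Xi$ are independent given $W$.
So both informations are at least the sums of their single-component counterparts.
Consider a component of $\Xi$, with parameters $s$ and $w$, that is estimated with minimum MSE $p$ from the data in question.
The matching component of $W$ has variance $1+w$ and is estimated with MSE $p+w$.
It contributes at least
\[
\tfrac12\log\tfrac{1+w}{p+w}=\tfrac12\log\tfrac1{s+(1-s)p}
\]
to the first information.
Given $W$, the component of $\Xi$ is Gaussian with variance $w/(1+w)$.
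A linear combination of its estimate and $W$ has MSE $pw/(p+w)$.
It therefore contributes at least
\[
\tfrac12\log\tfrac{p+w}{p(1+w)}=\tfrac12\log\big(1-s+\tfrac sp\big)
\]
to the second information.

We average over the copies and over $\A$ by convexity, and then optimize each $s_j$.
This turns~\eqref{eq:oz} into $R\ge\langle r(p_1^{(N)},p_0^{(N)})\rangle$.
Given a sequence of codes, pass to a subsequence along which all error spectra converge weakly.
Lemma~\ref{lem:key} applies to every decoder, and $d$ is convex, so the limits satisfy $d(p_i)\le D_i$.
Lower semicontinuity completes the converse.

\emph{Choice of the noise:}
Let $(p_1,p_0)$ attain the minimum.
Multiplying both functions by $1-\varepsilon$ keeps them feasible and increases $r$ by at most $\log\frac1{1-\varepsilon}$.
We may therefore assume that $v_i=p_i/(1-p_i)$ is bounded.
The limits $s\to0$ and $s\to1$ in~\eqref{eq:b} show that $\log v_1$ and $\log v_0$ are integrable.

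At each frequency put $s=(kv_1-Lv_0)/(L-k)$.
If $s<0$, lower $v_0$ until $s=0$.
If $s>1$, lower $v_1$ until $s=1$.
These changes preserve feasibility and the integrability of $\log v_i$.
Since $b_0$ does not depend on $p_0$, and $b_1$ does not depend on $p_1$, the value of $b_s$ at the new pair is at most the value of $r$ at the old one.

Put $\lambda=k(v_1+s)=L(v_0+s)$.
Let $(Z_1,\dots,Z_L)$ be a stationary Gaussian process, independent of $X$, with spectral matrix
\[
S\,(\lambda I-s\mathbf 1\mathbf 1^T),
\]
where $\mathbf 1$ is the all-ones vector.
This matrix has the eigenvalue $SLv_0$ once and the eigenvalue $S\lambda$ with multiplicity $L-1$.
The mean of any $k$ components has spectrum $Sv_1$, and the mean of all $L$ has spectrum $Sv_0$.
Let $V_l=X+Z_l$.
For $|\A|=k$, the spectral matrix of $V_\A$ has determinant $S^k\lambda^{k-1}k(1+v_1)$.
Both matrices have constant eigenvectors, so Lemma~\ref{lem:szego} applies.
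For $N$ consecutive samples, it gives
\begin{equation}\label{eq:rate}
\frac{h(V_\A)}{kN}-\frac{h(Z)}{LN}\longrightarrow
\av{\frac1{2k}\log\frac{1+v_1}{v_1+s}+\frac1{2L}\log\frac{v_0+s}{v_0}}=\av{b_s(p_1,p_0)} .
\end{equation}

\emph{Quantization:}
Order the pairs $(t,l)$, with $1+\Delta\le t\le N+\Delta$, first by $t$ and then by $l$.
Write $Z_{l,t}$ as a linear combination of the earlier noise variables plus an innovation of variance $\sigma_{l,t}^2>0$.
Take $m$ copies of the source.
At stage $(t,l)$, the encoder adds to $X_t$ the same linear combination of its earlier errors $\tilde V_{l',t'}-X_{t'}$.
It quantizes the sum with the dithered $m$-dimensional lattice quantizer of Lemma~\ref{lem:dither}, scaled to noise variance $\sigma^2_{l,t}$.
Call the lattice point $K_{l,t}$ and the output $\tilde V_{l,t}$.
This procedure is causal.
Its errors are independent of $X$ and, averaged over the copies, have the same second moments as $Z$.

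Let $C_{\A,t}$ consist of the earlier outputs and the current dithers of the descriptions in $\A$.
An output is its lattice point minus its dither, and it determines both.
The dithers are uniform on the cells and independent of the past.
Hence
\[
H(K_{\A,t}\mid C_{\A,t})=h\big(\tilde V_{\A,t}\mid(\tilde V_{\A,t'})_{t'<t}\big)-\sum_{l\in\A}\log\mathrm{vol}_{l,t},
\]
where $\mathrm{vol}_{l,t}$ is the cell volume.
Summing over $t$ and using the Gaussian bound on entropy gives
\begin{equation}\label{eq:ent}
\frac1m\sum_tH(K_{\A,t}\mid C_{\A,t})\le h(V_\A)-\sum_t\sum_{l\in\A}\tfrac12\log(2\pi e\sigma_{l,t}^2)+kN\delta_m,
\end{equation}
with $\delta_m\to0$ as in Lemma~\ref{lem:dither}.
Now run $L!$ independent instances, one for each labelling of the descriptions, and regard them as one coder.
Per source copy, the double sum in~\eqref{eq:ent} is then replaced by its average over $\A$, which is $\frac kLh(Z)$.

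\emph{Binning:}
By this symmetry and the chain rule, for $\B\subset\A$,
\[
H(K_{\B,t}\mid K_{\A\setminus\B,t},C_{\A,t})\le\frac{|\B|}{k}H(K_{\A,t}\mid C_{\A,t}).
\]
Run many independent copies of the coder.
At each step, bin the lattice points of each description at random, at a rate slightly above $\frac1kH(K_{\A,t}\mid C_{\A,t})$.
The lattice points have finite entropy, and the displayed inequalities are the Slepian--Wolf conditions~\cite{Co}.
By induction on $t$, every decoder with $k$ descriptions recovers its lattice points on time, with probability tending to one.
So does the decoder with $L$ descriptions, since it contains all of the others.
By~\eqref{eq:ent}, the rate is at most the left side of~\eqref{eq:rate}, plus $\delta_m$, plus an arbitrarily small amount.

Each decoder averages its outputs and applies the estimator of Lemma~\ref{lem:wiener}.
It clips the result at a large fixed level, which makes the effect of decoding errors negligible at an arbitrarily small cost in MSE.
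As $N\to\infty$, the distortions approach $d(p_1)\le D_1$ and $d(p_0)\le D_0$.
Letting $m\to\infty$ and $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{rem}\label{rem:scalar}
The converse holds for every $n$, including a single source.
For $k=1$, binning can be replaced by a prefix code for each $K_{l,t}$ given $C_{\{l\},t}$, and $Q$ can choose the labelling.
With $n=m=1$, this is a scalar feedback quantizer.
Its rate per description exceeds~\eqref{eq:md} by at most $1+\frac12\log_2(\pi e/6)<1.255$ bits per sample.
\end{rem}

\section{Comparison with $R(D)$}\label{sec:comp}
We return to one description.
Ma and Ishwar~\cite{MI} showed that, at low distortion, a delay equal to the memory of a Gauss--Markov source removes the loss due to causality.
The next theorem shows that this is the only case without loss.
It also gives the order of the loss when part of the spectrum lies under water.

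\begin{thm}\label{thm:gap}
Let $0<D<\sigma^2$, and let $\theta$ be the water level of $R(D)$.
\begin{itemize}
\item[(i)] $R_c(D)=R(D)$ if and only if $X$ is autoregressive of order at most $\Delta$ and $D\le\min S$.
\item[(ii)] Let $S$ be smooth, periodic and positive, with $\min S<\theta$.
Suppose that $S'\ne0$ wherever $S=\theta$.
Then there are constants $0<c<C$ such that, for all large $\Delta$,
\[
c\,\Delta^{-3}\le R_c(D)-R(D)\le C\,\Delta^{-3}.
\]
\end{itemize}
\end{thm}
\begin{proof}
Reverse water-filling can be written as
\begin{equation}\label{eq:shannon}
R(D)=\max_{\vartheta>0}\frac{\sigma^2-D-J_\vartheta(0)}{2\vartheta},
\end{equation}
and the only maximizer is $\vartheta=\theta$.
Put $T_0=(1-\theta/S)_+$, and let $E$ be the projection of $T_0H$ on $\U$.
The gradient of $J_\theta$ on $\U$ is $4$-Lipschitz and equals $2E$ at the origin.
Hence $J_\theta(-E/2)\le J_\theta(0)-\|E\|^2/2$, and~\eqref{eq:var} gives
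\begin{equation}\label{eq:lower}
R_c(D)-R(D)\ge\|E\|^2/(4\theta).
\end{equation}

\emph{Equality:}
If $R_c(D)=R(D)$, then $E=0$, so $z^\Delta T_0H$ is a non-zero causal filter.
By Lemma~\ref{lem:szego}, it vanishes only on a null set.
Thus $S>\theta$ a.e.\ and $D=\theta$.
The filter $1/H$ is then bounded and causal, and $T_0H=H-\theta/\overline H$.
This is orthogonal to $\U$ exactly when $1/H$ is a polynomial of degree at most $\Delta$.
Conversely, under the conditions in (i), the pair $\theta=D$, $U=0$ satisfies~\eqref{eq:cond} and~\eqref{eq:D}.

\emph{Lower bound in (ii):}
The filter $H$ is smooth and does not vanish.
So $T_0H$ is continuous and piecewise smooth, and its derivative has non-zero jumps $\kappa_a$ at the finitely many points $\w_a$ where $S=\theta$.
Integration by parts shows that its $j$-th coefficient has modulus
\[
\frac1{2\pi j^2}\Big|\sum_a\kappa_ae^{ij\w_a}\Big|+O(|j|^{-3}).
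\]
The mean square of the sum over $-2\Delta\le j<-\Delta$ tends to $\sum_a|\kappa_a|^2>0$.
Hence $\|E\|^2$ is at least a positive constant times $\Delta^{-3}$, and~\eqref{eq:lower} applies.

\emph{Upper bound in (ii):}
For $f\ge0$, let $\chi(f)=\sup_{x\ge0}\{2fx-\psi_\theta(x^2)\}$.
Then $\chi'(f)=f+\sqrt{f^2+4\theta}$, so $\chi''\le2$.
Let $T\ge0$ be an even trigonometric polynomial of degree at most $\Delta$.
Pointwise,
\[
\psi_\theta(|H+U|^2)\ge2\operatorname{Re}\big(T\overline H(H+U)\big)-\chi(T\sqrt S).
\]
Since $TH\perp\U$, we get $\min_\U J_\theta\ge\langle 2TS-\chi(T\sqrt S)\rangle$.
At $f_0=T_0\sqrt S$ we have $\chi(f_0)=2T_0S-\psi_\theta(S)$ and $\chi'(f_0)=2\max(\sqrt S,\sqrt\theta)$.
Taylor's formula therefore gives
\begin{equation}\label{eq:upper}
J_\theta(0)-\min_\U J_\theta\le\av{S(T-T_0)^2}+2\av{(\sqrt\theta-\sqrt S)_+\sqrt S\,T}.
\end{equation}

Let $T$ be the convolution of $T_0$ with the probability kernel proportional to $(\sin(mu/2)/\sin(u/2))^8$, where $m=\lfloor\Delta/4\rfloor$.
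This kernel is $O(\Delta(1+\Delta|u|)^{-8})$.
Let $x$ be the distance from $\w$ to the nearest $\w_a$.
The second difference $T_0(\w+u)+T_0(\w-u)-2T_0(\w)$ is $O(u^2)$ for $|u|<x$, and it is always $O(|u|)$.
Thus
\[
|T-T_0|=O\big(\Delta^{-2}\big)+O\big(\Delta^{-1}(1+\Delta x)^{-6}\big).
\]
Where $S<\theta$, the first term is absent and $\sqrt\theta-\sqrt S=O(x)$.
Both averages in~\eqref{eq:upper} are therefore $O(\Delta^{-3})$.

These estimates hold uniformly for levels $\vartheta$ near $\theta$, because the crossings remain transversal.
The functions maximized in~\eqref{eq:var} and~\eqref{eq:shannon} are concave in $1/\vartheta$, since each is an infimum of affine functions of $1/\vartheta$, cf.~\eqref{eq:lag}.
Near $\theta$ they differ by $O(\Delta^{-3})$.
So for large $\Delta$ the first also attains its maximum near $\theta$, and the two maxima differ by $O(\Delta^{-3})$.
\end{proof}

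\section{Concluding Remarks}
For Gaussian sources, the effect of causality can be expressed by adding to the source a linear function of its future innovations.
This gave reverse water-filling equations for $R_c(D)$, the exact rate of symmetric two-level causal multiple description coding, and the order of the loss under finite look-ahead.

Two problems are not settled here.
For unequal descriptions, Lemma~\ref{lem:key} still holds, but our construction relies on symmetry to meet it at all decoders at once.
For a single source coded sample by sample, Remark~\ref{rem:scalar} determines the rate only up to the losses of scalar quantization and prefix coding.

\section{Appendix}
\begin{lem}[Szeg\H{o}, see~\cite{GS}]\label{lem:szego}
If $G=\sum_{j\ge0}g_jz^j$ is a non-zero filter, then $\log|G|$ is integrable.
If a stationary Gaussian process $V$ has spectrum $f$ and $\log f$ is integrable, then $\frac1Nh(V_1^N)\to\frac12\av{\log(2\pi ef)}$.
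\end{lem}

\begin{lem}[see~\cite{ZF}]\label{lem:dither}
Let $q$ be the nearest-point quantizer of a lattice in $\mathbb R^m$.
Let the dither $\nu$ be uniform on the Voronoi cell and independent of the input $A$ and of all earlier variables.
Then the error of the output $q(A+\nu)-\nu$ is uniform on the cell and independent of $A$ and of those variables.
If its variance per dimension is $\sigma_q^2$, write the cell volume as
\[
\tfrac1m\log\mathrm{vol}=\tfrac12\log(2\pi e\sigma_q^2)-\delta_m .
\]
Then $\delta_1=\frac12\log(\pi e/6)$, and the lattices can be chosen so that $\delta_m\to0$ as $m\to\infty$.
\end{lem}

\end{document}
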